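\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\bf Propagation of epidemics on random networks of lines with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
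One road with fast diffusion is known to increase the speed of an epidemic. We determine the effect of a whole network of roads. The model is a diffusive $SIR$ system in the plane, which exchanges infected individuals with the lines of a Poisson line process. Each line has its own diffusivity $D$, and the susceptibles may diffuse too. We show that the spreading speed is finite if and only if $D$ is bounded. When $\sqrt D$ has a power tail of index $a>1$, the invaded region has size $t^{a/(a-1)}$. After rescaling, it converges in law to a ball of the random fractal metric of Aldous and Kendall, whose radius is given by a cell problem. For immobile susceptibles, the cumulative number of cases divided by $t^{2a/(a-1)}$ converges in law to a multiple of the area of this ball. When $a<1$, the spreading is at least exponential. Thus local diffusion in a statistically homogeneous medium can produce an accelerating epidemic whose large-scale shape stays random.
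\end{abstract}

\section{Context and motivation}

Epidemics follow transport routes. This is documented for the early spread of HIV along the railways and rivers of the Congo basin \cite{Faria}, and for COVID-19 along the Italian motorways \cite{Gatto}. Berestycki, Roquejoffre and Rossi \cite{BRR} turned the observation into the $SIRT$ model, in which a diffusive $SIR$ system is coupled with a line where the infected diffuse with a coefficient $D$. The epidemic then advances at a constant speed, of order $\sqrt D$ when $D$ is large. Their paper ends with two questions: what happens when the susceptibles also move, and what happens when the line is replaced by a network?

A transport network has a hierarchy. Slow roads are common, fast ones are rare, and a growing epidemic keeps meeting roads faster than those it has used so far. One may therefore doubt that it has a speed at all.

This paper answers the question for the simplest statistically homogeneous network, a Poisson line process with independent diffusivities. The susceptibles may diffuse, so there is no comparison principle in general. We find that a finite speed exists only when the diffusivities are bounded. Our main result, Theorem~\ref{thm:shape}, concerns power-law hierarchies. It gives the growth exponent, the constant in front and the limit shape. The shape is a ball for the travel-time metric of a scale-invariant Poisson road system, proposed by Aldous \cite{Aldous}, constructed by Kendall \cite{Kendall} and studied in \cite{Kahn,Blanc,BCK}. To our knowledge, this metric has not been obtained before as the scaling limit of a reaction-diffusion system.

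Road-field systems were introduced in \cite{BRR13}. For one road, the invasion shape is found in \cite{BRR16}, and by Hamilton--Jacobi methods in Henderson--Lam \cite{HL}. Ducasse \cite{Ducasse} treats a conical field, and Xu--Ruan--Wang \cite{XRW} a predator-prey system with one road. Besse--Faye \cite{BF} and Faye--Roquejoffre--Zhao \cite{FRZ} study cities joined by roads, without a surrounding field. In periodic or stationary ergodic media with bounded coefficients, Fisher--KPP fronts have a finite speed and a deterministic shape; see G\"artner--Freidlin \cite{GF} and Zlato\v s \cite{Zlatos}.

Acceleration is known to result from long-range dispersal, in the whole space \cite{CR,Garnier} or on a line \cite{BCRR}, and from the evolution of motility \cite{BHR}. Polynomial growth also occurs in first-passage percolation with long edges \cite{CD,KLLS}. In our model the individuals are identical and their trajectories are continuous. The acceleration comes from the medium alone.

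The proofs use several classical ideas: Freidlin's treatment of fronts through paths that stay ahead of them \cite{Freidlin}, the exponential weights of Agmon and Davies \cite{Davies}, and Cram\'er's change of measure. One multiscale construction is adapted from \cite{Kendall,Kahn}. We also rely on the theorem of Blanc, Curien and Kahn \cite{BCK} on the geodesics of the limit metric.

\section{A model for the propagation of epidemics on a network}\label{sec:model}

\subsection{The network}

Write a line as $\ell=\{x\in\RR^2: x\cdot(\cos\phi,\sin\phi)=p\}$, with $\phi\in[0,\pi)$ and $p\in\RR$. The measure $d\ell=d\phi\,dp/2\pi$ is invariant under rigid motions, and gives mass $\rho$ to the lines meeting a disc $B_\rho(y)$. We write $B_\rho=B_\rho(0)$.

Let $d>0$ be the diffusivity of the infected in the plane, which we call the \emph{field}. Let $\m$ be a finite nonzero measure on $[\sqrt d,+\infty)$. The network $\NN$ is a Poisson process of \emph{roads} $(\ell,w_\ell)$ with intensity $d\ell\otimes\m(dw)$. The diffusivity on $\ell$ is
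$$D_\ell=w_\ell^2 ,$$
and we call $w_\ell$ the speed of $\ell$. A bounded set meets finitely many roads. The law of $\NN$ is isotropic and stationary. It is mixing, because the lines meeting two unit discs at distance $n$ have measure $O(1/n)$. Expectation with respect to $\NN$ is denoted by $\EE$.

\subsection{The $SIRT$ model in the presence of the network}

Let $S$ and $I$ be the densities of susceptible and infected individuals in the field, and $T_\ell$ the density of infected individuals travelling on $\ell$. The system is
\begin{equation}\label{eq:model}
\begin{cases}
\partial_tI-d\Delta I=\beta SI-\alpha I+\sum_{\ell}(\mu T_\ell-\nu I)\,\delta_\ell & (t>0,\ x\in\RR^2)\\
\partial_tS-d_S\Delta S=-\beta SI & (t>0,\ x\in\RR^2)\\
\partial_tT_\ell-D_\ell\,\partial_\ell^2T_\ell=\nu I-\mu T_\ell & (t>0,\ x\in\ell).
\end{cases}
\end{equation}
Here $\delta_\ell$ is the length measure on $\ell$ and $\partial_\ell$ the derivative along $\ell$. The constants $\alpha,\beta,\mu,\nu$ are positive, and $d_S\geq0$. Initially $S\equiv S_0>0$, $T_\ell\equiv0$, and $I=I_0\not\equiv0$ is continuous, nonnegative and compactly supported. With one road, symmetric data and $d_S=0$, this is the model of \cite{BRR}, up to a factor $2$ in $T$ and $\nu$. Unless otherwise stated, we assume
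$$R_0:=\beta S_0/\alpha>1,\qquad\text{and we set}\quad r:=\beta S_0-\alpha .$$

The linear transport in \eqref{eq:model} describes a Markov process $X$ on the disjoint union of the field and the roads. In the field, $X$ is a Brownian motion with generator $d\Delta$. Each road has an independent exponential clock of rate $\nu$, which runs with the local time $\int\delta_\ell(X_s)ds$. When it rings, $X$ \emph{boards} $\ell$ at its current position. It then \emph{rides} as a Brownian motion with generator $D_\ell\partial_\ell^2$, and returns to the field after an exponential time of rate $\mu$. There are finitely many rides in finite time, so $X$ does not explode. For a given network, we write $P_z,E_z$ for its law and expectation starting from $z$, and $e^{s\LL}$ for its semigroup. The time spent in the field before $s$ is $F(s)$.

In terms of $Z=(I,(\frac\mu\nu T_\ell)_\ell)$, the first and third equations read $\partial_tZ=\LL Z+UZ$, where $U=\beta S-\alpha$ in the field and $U=0$ on the roads. Solutions are understood in the sense of Duhamel's formula, and are bounded on bounded time intervals. Picard iteration gives a unique local solution. It satisfies $0<S\leq S_0$ and $0\leq Z\leq e^{rt}\max I_0$, so it is global. It is continuous by local parabolic estimates.

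We fix $\theta\in(1/R_0,1)$, and define the \emph{invaded region} and its radius by
$$\Omega(t)=\Big\{x:\ \min_{s\leq t}S(s,x)\leq\theta S_0\Big\},\qquad \rad(t)=\sup_{x\in\Omega(t)}|x| .$$

\subsection{Organization of the paper}

Section~\ref{sec:analysis} states the results on the invaded region, and Section~\ref{sec:total} the result on the number of cases. All proofs are in Section~\ref{sec:proofs}. The role of the parameters is examined in Section~\ref{sec:param}, and Section~\ref{sec:concl} concludes.

\section{Analysis of the model}\label{sec:analysis}

\subsection{Is there a spreading speed?}

Let $w_{\max}\leq+\infty$ be the supremum of the support of $\m$. We say that the network has \emph{tail index} $a>0$ if, for some $A>0$,
\begin{equation}\label{eq:tail}
\m([w,+\infty))\sim A\,w^{-a}\qquad\text{as }w\to+\infty .
\end{equation}

\begin{Th}\label{thm:regimes}
The following hold almost surely.
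\begin{enumerate}
\item[(i)] There is $C>0$, independent of $\m$ and $I_0$, such that
$$\frac{w_{\max}}C\leq\liminf_{t\to+\infty}\frac{\rad(t)}t\leq\limsup_{t\to+\infty}\frac{\rad(t)}t\leq C\,w_{\max}.$$
In particular, $\rad(t)/t\to+\infty$ whenever the diffusivities are unbounded.
\item[(ii)] If the tail index is $a<1$, then $\liminf_{t\to+\infty}t^{-1}\log\rad(t)>0$.
\end{enumerate}
\end{Th}

The fastest roads set the pace, however rare they are. No moment condition on $D$ ensures a finite speed. We now turn to $a>1$, where the description can be made exact.

\subsection{The metric of Aldous and Kendall}

Let $a>1$, and let $\Pi$ be a Poisson process of roads $(\ell,\bar w)$ with intensity $d\ell\otimes a\bar w^{-a-1}d\bar w$, $\bar w>0$. Its lines are dense in the plane. Let $\TT_\e(x,y)$ be the infimum of the travel times from $x$ to $y$ along polygonal paths, with speed $\bar w$ on the road $(\ell,\bar w)$ and speed $\e$ available everywhere. We use the following known facts.

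\begin{Th}[\cite{Kendall,Kahn,BCK}]\label{thm:known}
The following hold almost surely.
\begin{enumerate}
\item[(i)] As $\e\downarrow0$, $\TT_\e$ increases to a finite metric $\TT$, which induces the Euclidean topology. Any two points are joined by a geodesic, that is, a path $\gamma$ with $\TT(\gamma(s),\gamma(s'))=|s-s'|$.
\item[(ii)] If $\gamma:[0,b]\to\RR^2$ is a geodesic and $0<\delta<b/2$, then $\gamma|_{[\delta,b-\delta]}$ consists of finitely many segments of roads, each covered at the speed of that road.
\end{enumerate}
\end{Th}

Part (i) is due to Kendall and Kahn, and is collected in \cite[Section 1]{Blanc}. Part (ii) is \cite[Theorem 1]{BCK}, together with the description of geodesics in Section 1 of that paper. The space $(\RR^2,\TT)$ has Hausdorff dimension $2a/(a-1)$ \cite{Blanc}. We write
$$\TT(x)=\TT(0,x),\qquad \BB(b)=\{x:\TT(x)\leq b\}.$$
By the scale invariance of $\Pi$, the functions $\TT(\rho\,\cdot)$ and $\rho^{1-1/a}\TT(\cdot)$ have the same law.

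\subsection{The shape of the invaded region}

The epidemiological parameters enter the limit through one constant. Add to $\NN$ a fixed road $\ell_0$ through the origin. Start $X$ at $0$ in the field, and let $\tau$ be the first time it boards $\ell_0$. For $\lambda\geq r$, set
\begin{equation}\label{eq:cell}
k(\lambda)=\EE\,E_0\big[e^{rF(\tau)-\lambda\tau};\ \tau<\infty\big],\qquad \Phi(\lambda)=\lambda+\mu\big(1-k(\lambda)\big).
\end{equation}
This is a cell problem. It amounts to solving the linearised system with time dependence $e^{\lambda t}$ and $Z=e^{\lambda t}$ on $\ell_0$, and averaging the field component along $\ell_0$. The diffusivity of $\ell_0$ plays no role. The function $k$ is continuous, convex and decreasing, with values in $(0,1]$. We define
\begin{equation}\label{eq:cstar}
c_*=\min_{\lambda\geq r}\frac{\lambda}{\sqrt{\Phi(\lambda)}},\qquad\text{so that}\quad \frac r{\sqrt{r+\mu}}\leq c_*\leq\sqrt r .
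\end{equation}

\begin{Th}\label{thm:shape}
Assume \eqref{eq:tail} with $a>1$, and set
$$L_t=(A\,t^a)^{1/(a-1)} .$$
For every $d_S\geq0$ and $\theta\in(1/R_0,1)$,
$$\frac{\Omega(t)}{L_t}\longrightarrow\BB(c_*)\qquad\text{in law as }t\to+\infty,$$
for the Hausdorff distance. More generally, $L_t^{-1}\Omega(st)\to\BB(c_*s)$ jointly for any finite set of values $s\in(0,1]$. The limit is compact, and it is not deterministic.
\end{Th}

Let us explain the result. The fastest road meeting $B_L$ has speed of order $(AL)^{1/a}$. This equals $L/t$ when $L=L_t$. At that scale the network looks like $\Pi$, and a road of large speed $w$ carries the epidemic at speed $c_*w$. The ordinary roads disappear from the picture, but they still take travellers away from the fast ones. This is why the whole network appears in \eqref{eq:cell}.

For the upper bound, we derive a Hardy inequality on the union of the fast roads. We average it along each road, and use it in an energy estimate with a weight built from $\TT_\e$. The lower bound does not compare nonlinear solutions. We follow travellers who stay slightly ahead of the upper bound, along a geodesic. There $S$ is still close to $S_0$, so their number can be estimated from the linear problem.

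\section{Effects of the network on the total number of infected}\label{sec:total}

Assume here that $d_S=0$, as in the original $SIRT$ model. Then $S_0-S(t,x)$ is the density of people infected at $x$ before time $t$. Let $v_*$ be the positive zero of
$$f(v)=S_0(1-e^{-\beta v})-\alpha v,\qquad\text{and set}\quad I_*=S_0(1-e^{-\beta v_*}).$$
This is the final size of the classical $SIR$ epidemic.

\begin{Th}\label{thm:total}
Assume $d_S=0$ and \eqref{eq:tail} with $a>1$. Jointly with the convergence in Theorem~\ref{thm:shape},
$$S_0-S(t,L_t\,\cdot)\longrightarrow I_*\one_{\BB(c_*)}\qquad\text{in law in }L^1(\RR^2).$$
In particular,
$$\frac1{(At^a)^{2/(a-1)}}\int_{\RR^2}\big(S_0-S(t,x)\big)dx\longrightarrow I_*\,|\BB(c_*)|\qquad\text{in law}.$$
\end{Th}

The network leaves the attack rate at a typical place unchanged. It changes the epidemic curve, which grows like $t^2$ without roads. Here it grows like $t^{2a/(a-1)}$, and the exponent is the Hausdorff dimension of the limit metric.

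\section{Proofs of the results}\label{sec:proofs}

The letters $c,C$ denote positive constants that may change from line to line. We often use Mecke's formula \cite[Theorem 4.1]{LP}: the expected sum of a quantity over the roads is the integral, against the intensity, of its expectation for one road added to $\NN$.

\subsection{Estimates valid for any network}

Norms and scalar products refer to the measure equal to $dx$ in the field and to $\frac\nu\mu\delta_\ell$ on the road $\ell$. A function has a field component $g$ and road components $g_\ell$. Its energy is
$$\En(g)=d\int_{\RR^2}|\nabla g|^2+\sum_\ell\int_\ell\Big(\frac\nu\mu D_\ell|\partial_\ell g_\ell|^2+\nu(g-g_\ell)^2\Big).$$
The process killed outside a disc involves finitely many roads, and it is the symmetric process of this form with zero boundary values. Let the disc grow. Since $X$ does not explode, $e^{s\LL}$ is self-adjoint, and its form is the closure of $\En$ on Lipschitz functions with bounded support.

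Extend $I_0$, and any test function $g\geq0$ on the field, by $0$ on the roads. The Feynman--Kac formula and the symmetry give
\begin{align}
I(s,x)&\leq \bar Z(s,x):=E_x\big[e^{rF(s)}I_0(X_s)\big],\label{eq:back}\\
\int_{\RR^2} g\,I(s,\cdot)&=\int_{\RR^2} I_0(z)\,E_z\Big[e^{\int_0^sU(s',X_{s'})ds'}g(X_s)\Big]dz,\label{eq:forw}\\
S(s,x)&=S_0\,E\exp\Big(-\beta\int_0^sI(s-s',x+\mathsf B_{s'})ds'\Big),\label{eq:S}
\end{align}
where $\mathsf B$ has generator $d_S\Delta$. Note that $-\alpha\leq U\leq r$.

We regard a Lipschitz function $\psi$ on $\RR^2$ as defined on the roads by restriction. We say that it has \emph{slope at most $p$} if $\sqrt d\,|\nabla\psi|\leq p$, and $w_\ell|\partial_\ell\psi|\leq p$ on every road.

\begin{Lemma}\label{lem:gauss}
With constants independent of the network:
\begin{enumerate}
\item[(i)] if $\psi$ has slope at most $p$, then $E_ze^{|\psi(X_s)-\psi(z)|}\leq C_p^{\,s+1}$ for all $z$ and $s$;
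\item[(ii)] $\|e^{\LL}g\|_\infty\leq C\|g\|_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By the Markov property, it suffices to take $s\leq1$. Drive each ride and each stay in the field by its own Brownian motion $\mathsf B^i$, of unit diffusivity. At most $2N+2$ such pieces begin before time $1$, where $N$ is the number of partial sums of the ride durations that do not exceed $1$. This variable is Poisson with mean $\mu$, and independent of the $\mathsf B^i$. The $i$-th piece changes $\psi$ by at most $p\max_{[0,1]}|\mathsf B^i|$. The expectation is thus at most $E[C^{2N+2}]<\infty$.

(ii) Each component of $g$, in dimension $1$ or $2$, satisfies Nash's inequality $\|\cdot\|_2^2\leq C\|\cdot\|_{H^1}\|\cdot\|_1$. As $D_\ell\geq d$, summation gives $\|g\|_2^2\leq C(\En(g)+\|g\|_2^2)^{1/2}\|g\|_1$. The claim follows by Nash's argument \cite[Theorem 2.1]{CKS}.
\end{proof}

\begin{Lemma}\label{lem:moves}
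Suppose that at most $n$ roads meet $B_3(z)$, and start $X$ in the field within distance $1$ of $z$. Each of the following events has probability at least $e^{-C(n+1)}$.
\begin{enumerate}
\item[(a)] Given $z'$ with $|z'-z|\leq1$: $X$ stays in the field and in $B_3(z)$ during $[0,1]$, and $|X_1-z'|\leq1$.
\item[(b)] Given a road $\ell\ni z$: $X$ boards $\ell$ before time $1$, before leaving $B_3(z)$ and before boarding another road.
\end{enumerate}
Next, start $X$ on a road of speed $w$, within distance $wb$ of a point $z'$ of that road.
\begin{enumerate}
\item[(c)] With probability at least $w^{-1}e^{-C(b+1)}$, the ride ends within distance $1$ of $z'$, before time $b/(4\sqrt r)+2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
With probability at least $c$, a Brownian path stays in $B_3(z)$ during $[0,1]$ and ends within distance $1$ of $z'$. Its expected local time on any line is at most $C$. By Markov's inequality, with probability at least $c/2$ it has, in addition, total local time at most $Cn$ on the $n$ roads. Given such a path, no clock rings with probability at least $e^{-C\nu n}$. This proves (a). For (b), require instead that the local time on $\ell$ exceed $1$, and that the clock of $\ell$ be the only one to ring.

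For (c), require that the duration $s$ of the ride satisfy $1\leq s-b/(4\sqrt r)\leq 2$. This has probability at least $e^{-C(b+1)}$. The density of the end point near $z'$ is then at least $(4\pi w^2s)^{-1/2}e^{-(wb+1)^2/(4w^2s)}\geq w^{-1}e^{-C(b+1)}$.
\end{proof}

A \emph{hole} is a disc whose closure meets no road. By ergodicity, there are almost surely holes of every radius. We set
$$\II(s,y)=\int_0^s\!\!\int_{B_3(y)}I .$$

\begin{Lemma}\label{lem:hole}
There are $\rho_0\geq4$ and $C$, independent of the network and of $I_0$, with the following property. If $B_{\rho_0}(y)$ is a hole, $s,n\geq1$ and $\II(s,y)\geq e^{-n}$, then $\Omega(s+C(n+\log s))$ meets $B_{\rho_0}(y)$.
\end{Lemma}

\begin{proof}
Let $2\sigma=\beta\theta S_0-\alpha>0$. Choose $\rho_0$ so that the principal Dirichlet eigenvalue of $-d\Delta$ in $B_{\rho_0}(y)$ is at most $\sigma$. Let $\chi>0$ be the eigenfunction with maximum $1$, and $M=\int I\chi$. Then $M(s_1)\geq ce^{-n}/s$ for some $s_1\leq s$. Suppose that $S>\theta S_0$ in the hole up to time $s_2+1$, where $s_2\geq s_1$. Green's formula and $0\leq S\leq S_0$ give, up to that time,
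$$M'\geq\sigma M,\qquad \Big(\int S\chi\Big)'\leq C-\beta\theta S_0M .$$
Integrating the second inequality over $[s_2,s_2+1]$ yields $M(s_2)\leq C$. The first then yields $\sigma(s_2-s_1)\leq n+\log s+C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regimes}]
\emph{Upper bound in (i).} If $w_{\max}<\infty$, the function $|x|/w_{\max}$ has slope at most $1$. By \eqref{eq:back} and Lemma~\ref{lem:gauss}, $I(s,x)\leq C'e^{Cs-|x|/w_{\max}}$, where only $C'$ depends on $I_0$. By \eqref{eq:S}, $S_0-S$ satisfies a bound of the same form. The claim follows.

\smallskip
\emph{Lower bound in (i).} The \emph{foot} of a road is its point closest to the origin. Call $z\in\ell$ an \emph{exit} if $B_{2\rho_0+4}(z)$ meets no other road. In that case the point $y$ at distance $\rho_0+1$ from $z$, on the normal to $\ell$, is the centre of a hole of radius $\rho_0$. By Mecke's formula and the ergodic theorem, exits have a positive density along every road.

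Fix a road, of speed $w$. For all large $b$, it has an exit at a distance between $wb/2$ and $wb$ from its foot. Starting in the support of $I_0$, let $X$ walk to the foot, board, ride to this exit, walk to $y$, and stay one unit of time in $B_3(y)$. Lemma~\ref{lem:moves} and \eqref{eq:forw} give $\II(Cb,y)\geq e^{-Cb}$ for large $b$, with $C$ independent of the road. By Lemma~\ref{lem:hole}, $\rad(Cb)\geq wb/3$ for large $b$. We conclude by taking the supremum over the roads.

\smallskip
\emph{Statement (ii).} Fix $q\in(1,1/a)$ and set $\Lambda_n=\exp(q^n)$. Almost surely, the following hold for all large $n$.
\begin{itemize}
\item Some road $\ell_n$ meets $B_{\Lambda_n}$, has speed in $[\Lambda_{n+1},2\Lambda_{n+1}]$, and makes an angle at most $\pi/8$ with the horizontal ($n$ even) or the vertical ($n$ odd).
\item Each disc of radius $3$ centred in $B_{3\Lambda_{n+1}}$ meets at most $\log\Lambda_n$ roads.
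\item The road $\ell_n$ has an exit at a distance between $\Lambda_n$ and $2\Lambda_n$ from its foot.
\end{itemize}
All three follow from the Borel--Cantelli lemma. For the first, the number of candidates is Poisson with mean of order $\Lambda_n^{1-aq}$. For the second, Poisson tails decay faster than exponentially. For the third, on a fixed line, the events that two points at distance $j$ are exits have covariance $O(1/(1+j))$. By Chebyshev's inequality and Mecke's formula, the expected number of candidates with no such exit is $O(\Lambda_n^{-aq}\log\Lambda_n)$.

The roads $\ell_n$ and $\ell_{n+1}$ cross in $B_{3\Lambda_{n+1}}$. By Lemma~\ref{lem:moves}, $X$ goes from one crossing to the next in time at most $C$, with probability at least $\Lambda_n^{-C}$. The same holds for going from $\ell_{n-1}\cap\ell_n$ to the centre $y_n$ of the hole next to the exit of $\ell_n$. Since $\sum_{j\leq n}\log\Lambda_j\leq C\log\Lambda_n$, we get $\II(Cn,y_n)\geq\Lambda_n^{-C}$ for large $n$. Lemma~\ref{lem:hole} gives $\rad(C\log\Lambda_n)\geq\Lambda_n/2$. This suffices, because $\log\Lambda_{n+1}=q\log\Lambda_n$.
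\end{proof}

\subsection{Coupling the network with its limit}\label{sec:coupling}

From now on, \eqref{eq:tail} holds with $a>1$, and $L=L_t$. Thus $(AL)^{1/a}=L/t$ and $t=o(L)$. Let $W$ be the nonincreasing function that maps Lebesgue measure on $(0,|\m|)$ to $\m$, where $|\m|$ is the total mass. Then $W(z)\sim(A/z)^{1/a}$ as $z\to0$.

Take a Poisson process of pairs $(\ell,u)$ with intensity $d\ell\otimes du$, $u>0$, and set
$$\Pi=\{(\ell,u^{-1/a})\},\qquad \NN^t=\{(L\ell,\,W(u/L)):\ u<L|\m|\}.$$
For each $t$, the network $\NN^t$ has the law of $\NN$. Moreover,
\begin{equation}\label{eq:speeds}
W(u/L)=(1+o(1))\,\frac Lt\,u^{-1/a}\qquad\text{as }u/L\to0 .
\end{equation}
We solve \eqref{eq:model} on $\NN^t$, with time variable $s\in[0,t]$, and prove the theorems with convergence in probability.

It is enough to show that every sequence $t\to+\infty$ has a subsequence along which the convergence is almost sure. We choose the subsequence so that countably many statements, each true with probability tending to $1$ or true in probability, hold almost surely. These are Lemmas~\ref{lem:blocks} and~\ref{lem:cells} below, and the following two, for all integers $M,\rho$.
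\begin{enumerate}
\item[(G1)] For large $t$, every road meeting $B_{ML}$ has speed at most $L$, and every disc of radius $3$ centred in $B_{ML}$ meets at most $\log t$ roads.
\item[(G2)] For every $x$, there is a hole of radius $\rho$ at distance $o(L)$ from $Lx$.
\end{enumerate}
For (G1), the expected number of faster roads is $O(L^{1-a})$, and a union bound over $O(L^2)$ discs gives the second claim. For (G2), it suffices to consider rational $x$, and the distance in question is finite with a law independent of $t$.

In what follows, ``for large $t$'' refers to this subsequence and to a fixed realisation. Parameters may therefore be chosen depending on $\Pi$.

\begin{Lemma}\label{lem:dini}
Let $B>0$. There is $M$ such that $\TT_\e(0,\cdot)>B$ outside $B_M$ for all $\e\leq1$. Moreover, $\min(\TT_\e(0,\cdot),B)\to\min(\TT,B)$ uniformly as $\e\to0$. In particular, the balls $\BB(b)$ are compact.
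\end{Lemma}

\begin{proof}
By Borel--Cantelli, for large $n$ all roads of $\Pi$ meeting $B_{2^n}$ have speed at most $(n^22^n)^{1/a}$. This is $o(2^n)$, so $\TT_1(0,x)\to+\infty$ as $|x|\to\infty$. The rest follows from Theorem~\ref{thm:known}(i) and Dini's theorem.
\end{proof}

\subsection{The upper bound}

Fix rational numbers $\lambda>r$, $\kappa>0$ and $\vartheta\in(0,1)$. Set $K=\kappa L/t$, and call a road of $\NN^t$ \emph{fast} if its speed is at least $K$. By \eqref{eq:speeds}, fast roads have $u\leq2\kappa^{-a}$ when $t$ is large. Let $\tau'$ be the first time that $X$ is on a fast road, and
$$h(z)=E_z\big[e^{rF(\tau')-\lambda\tau'};\ \tau'<\infty\big]\in(0,1].$$
Along each fast road, set $q=\lambda+\mu(1-h)$, where $h$ stands for the field component. Cut the fast roads into \emph{blocks} of length $\sqrt K$, starting from the foot. A block is \emph{good} if the mean of $q$ over it is at least $\Phi(\lambda)-\vartheta$, and \emph{bad} otherwise.

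\begin{Lemma}\label{lem:blocks}
For each integer $M$, the total length of the bad blocks meeting $B_{ML}$ is $o(L)$ in probability.
\end{Lemma}

\begin{proof}
The expected number of fast roads meeting $B_{ML}$ is bounded. By Mecke's formula, it suffices to add a fast road $\ell_0$ to $\NN$, and to show that a given block of $\ell_0$ is bad with probability $o(1)$. Let $\tau$ be the time of boarding $\ell_0$, and $\tau_K$ that of boarding a fast road of $\NN$. At field points $z$ of the line $\ell_0$,
$$h(z)\leq E_z\big[e^{rF(\tau)-\lambda\tau};\tau<\infty\big]+E_z\big[e^{-(\lambda-r)\tau_K};\tau_K<\tau\big].$$
Both terms are stationary along $\ell_0$ and do not depend on its speed. By the ergodic theorem, the mean of the first over a block tends to $k(\lambda)$ in probability. The expectation of the second tends to $0$ as $K\to\infty$, because $X$ boards finitely many roads in finite time.
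\end{proof}

Introduce the quadratic form
$$Q(g)=\En(g)+\lambda\|g\|_2^2-r\int_{\RR^2}g^2\ \geq\ \En(g)+(\lambda-r)\|g\|_2^2 .$$

\begin{Lemma}\label{lem:hardy}
For large $t$ and all $g$ in the domain of $\En$,
$$\big(\Phi(\lambda)-\vartheta\big)\,\frac\nu\mu\sum_{J\text{ good}}\int_Jg_\ell^2\leq(1+2\vartheta)\,Q(g).$$
\end{Lemma}

\begin{proof}
We may assume that $g$ is Lipschitz with bounded support. The function $h$ is the increasing limit of its analogues for the process killed outside large discs. By Caccioppoli's inequality, it is locally in $H^1$. It is continuous and positive, it equals $1$ on the fast roads, and it solves $(\lambda-r\one_{\rm field}-\LL)h=0$ weakly in the field and on the other roads. On a fast road, $(\lambda-\LL)h=q$. Hence, for the bilinear form of $Q$,
$$Q(h,g^2/h)=\frac\nu\mu\sum_{\ell\text{ fast}}\int_\ell q\,g_\ell^2 .$$
We now use Picone's inequalities
$$\nabla h\cdot\nabla(g^2/h)\leq|\nabla g|^2,\qquad (h-h_\ell)\Big(\frac{g^2}h-\frac{g_\ell^2}{h_\ell}\Big)\leq(g-g_\ell)^2 .$$
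They give $Q(h,g^2/h)\leq Q(g)$, which is the Hardy inequality
\begin{equation}\label{eq:hardy}
\frac\nu\mu\sum_{\ell\text{ fast}}\int_\ell q\,g_\ell^2\leq Q(g).
\end{equation}
For $z,z'$ in a block $J$, we have $g_\ell(z')^2\leq(1+\vartheta)g_\ell(z)^2+(1+\vartheta^{-1})|J|\int_J|\partial_\ell g_\ell|^2$. Multiply by $q(z)\leq\lambda+\mu$, average in $z$ and integrate in $z'$. If $J$ is good, this gives
$$\big(\Phi(\lambda)-\vartheta\big)\int_Jg_\ell^2\leq(1+\vartheta)\int_Jq\,g_\ell^2+CK\int_J|\partial_\ell g_\ell|^2 .$$
Sum over $J$. By \eqref{eq:hardy} and $D_\ell\geq K^2$, we obtain the claim with the factor $1+\vartheta+C/K$.
\end{proof}

\begin{Prop}\label{pro:upper}
Let $\delta\in(0,1)$. For large $t$,
\begin{equation}\label{eq:ahead}
\beta S(s,Lx)-\alpha\geq r-\delta\qquad\text{if }\ 0\leq s\leq t\ \text{ and }\ \TT(x)\geq c_*\frac st+\delta .
\end{equation}
Moreover, the integral of $I$ over $[0,t]\times\big(\RR^2\setminus L\BB(c_*+\delta)\big)$ tends to $0$.
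\end{Prop}

\begin{proof}
\emph{Choice of the parameters.} By \eqref{eq:cstar}, there are a rational $\lambda>r$ and $0<p<p'<\sqrt{\Phi(\lambda)}$ with $\lambda/p\leq c_*+\delta/4$. Choose $\vartheta$, and then $\eta\in(0,p]$, such that
$$p'^2(1+2\vartheta)\leq(1-\vartheta)\big(\Phi(\lambda)-\vartheta\big),\qquad \eta^2\leq\vartheta(\lambda-r).$$
Let $B=c_*+r+\log C_2+2$, where $C_2\geq1$ comes from Lemma~\ref{lem:gauss}(i). Lemma~\ref{lem:dini} provides an integer $M$, and $\e\leq1$ such that $\min(\TT_\e(0,\cdot),B)\geq\min(\TT,B)-\delta/8$. Finally, take $\kappa\leq\eta\e/p$.

\smallskip
\emph{The weight.} Set $\varphi(x)=t\min(\TT_\e(0,x/L),B)$. This function is constant outside $B_{ML}$, and its Lipschitz constant is at most $t/(\e L)$. So, for large $t$, the slope of $\varphi$ is at most $\eta/p$ in the field and on the roads that are not fast. On a fast road, $|\partial_\ell\varphi|\leq u^{1/a}t/L$, and the slope is at most $1+o(1)$ by \eqref{eq:speeds}.

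We now flatten $\varphi$ on the bad blocks. Let $\mathcal O$ be the union of the intervals $\varphi(J)$, over the bad blocks $J$ meeting $B_{ML}$. By Lemma~\ref{lem:blocks}, its Lebesgue measure is $o(t)$. Define
$$\psi(x)=p\,\big|[0,\varphi(x)]\setminus\mathcal O\big| .$$
Then $\psi$ is constant on each bad block. Its slope is at most $p'$ on the good blocks, and at most $\eta$ everywhere else. Also $\psi(0)=0$ and, for large $t$,
\begin{equation}\label{eq:psi}
\psi(Lx)\geq pt\big(\min(\TT(x),B)-\delta/4\big).
\end{equation}

\smallskip
\emph{The energy estimate.} By Lemma~\ref{lem:hardy} and the choice of $\vartheta$ and $\eta$,
\begin{align*}
\Gamma(g)&:=d\int_{\RR^2}|\nabla\psi|^2g^2+\frac\nu\mu\sum_\ell\int_\ell D_\ell|\partial_\ell\psi|^2g_\ell^2\\
&\leq\eta^2\|g\|_2^2+p'^2\,\frac\nu\mu\sum_{J\text{ good}}\int_Jg_\ell^2\ \leq\ \vartheta Q(g)+(1-\vartheta)Q(g).
\end{align*}
Take $g=e^\psi\bar Z$, with $\bar Z$ as in \eqref{eq:back}. The weight has the same value on a road and in the field at the same point. Therefore $\En(\bar Z,e^{2\psi}\bar Z)=\En(g)-\Gamma(g)$, and
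$$\frac12\frac d{ds}\|g\|_2^2=-Q(g)+\Gamma(g)+\lambda\|g\|_2^2\leq\lambda\|g\|_2^2 .$$
Thus $\|g(s)\|_2\leq Ce^{\lambda s}$. For $s\geq1$, the Cauchy--Schwarz inequality and both parts of Lemma~\ref{lem:gauss} give
$$e^{\psi(x)}I(s,x)\leq e^rE_x\big[e^{\psi(x)-\psi(X_1)}g(s-1,X_1)\big]\leq C\|g(s-1)\|_2\leq Ce^{\lambda s}.$$
For $s\leq1$, the same bound follows from part (i) alone. With \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:small}
I(s,Lx)\leq Ce^{-p\delta t/2}\qquad\text{if }\ s\leq t\ \text{ and }\ \TT(x)\geq c_*s/t+\delta .
\end{equation}

\smallskip
\emph{Conclusion.} In \eqref{eq:S}, the path $\mathsf B$ stays in $B_t$ up to time $t$ with probability tending to $1$. Recall that $t=o(L)$ and that $\min(\TT,B)$ is uniformly continuous. So \eqref{eq:small}, applied with $\delta/2$, implies \eqref{eq:ahead}.

For the last claim, \eqref{eq:small} controls the part of the integral inside $B_{ML}$, whose area is polynomial in $t$. Outside $B_{ML}$ we have $\varphi=Bt$. Since $\varphi$ has slope at most $2$, formula \eqref{eq:forw} and Lemma~\ref{lem:gauss}(i) bound the mass of $I(s,\cdot)$ there by $Ce^{rt}C_2^{\,t}e^{-Bt}\leq Ce^{-t}$.
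\end{proof}

\subsection{The lower bound}

We first show that $X$ can make short trips at a speed well above that of the front, at a small exponential cost. This includes climbing from the field to the fast roads.

\begin{Lemma}\label{lem:sprint}
Let $x,y\in\RR^2$ and $b>\TT(x,y)$. There is $\e>0$ such that the following holds for large $t$, and all $z\in B_{\e L}(Lx)$, $z'\in B_{\e L}(Ly)$. Started in the field at $z$, the process reaches a field point within distance $1$ of $z'$ before time $bt/(4c_*)$, with probability at least $e^{-Cbt}$. The constant $C$ does not depend on $x,y,b$.
\end{Lemma}

\begin{proof}
Let $\mathsf Q$ be a dyadic square of side $2^{-i}$. A \emph{horizontal line} of $\mathsf Q$ is a line that crosses, from left to right, the rectangle formed by $\mathsf Q$ and its two lateral neighbours. Vertical lines are defined in the same way. Each family has measure $c2^{-i}$, so it contains a road with $u\leq i^22^i$ with probability $1-e^{-ci^2}$. By Borel--Cantelli, for all large $i$, each square of side $2^{-i}$ in a given bounded set has a horizontal and a vertical road of this kind. Select one of each.

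The two roads of $\mathsf Q$ meet in $\mathsf Q$. The vertical road of $\mathsf Q$ meets the horizontal road of its parent square, inside the parent. It also meets, within distance $C2^{-i}$ of $\mathsf Q$, the horizontal road of any square of the same size that touches $\mathsf Q$.

Define $i_t$ by $\log^3t\leq2^{-i_t}L<2\log^3t$. For $i\leq i_t$, we have $i^22^i/L\leq C/\log t$. Hence the selected roads belong to $\NN^t$ after dilation, and by \eqref{eq:speeds} their speed is at least $\frac L{2t}(i^22^i)^{-1/a}$.

Define the \emph{cost} of a route in $\NN^t$ as the sum, over its road segments, of length divided by speed. Take two points at distance at most $2^{-j}L$, in a region of size $O(L)$, with $j$ large. Go up through the dilated squares containing the first point, from level $i_t$ to level $j$. Then go down through those containing the second. This route starts and ends within distance $C\log^3t$ of the two points. It has $O(\log t)$ segments, and its cost is at most
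$$Ct\sum_{i\geq j}i^{2/a}\,2^{-i(1-1/a)} .$$
Since $a>1$, the sum tends to $0$ as $j\to\infty$.

If $x\neq y$, take a geodesic from $x$ to $y$ and remove two short end pieces. By Theorem~\ref{thm:known}(ii) and \eqref{eq:speeds}, the rest gives a route in $\NN^t$ with a fixed number of segments and cost at most $(\TT(x,y)+o(1))t$. Join its ends to $z$ and $z'$ as above. If $x=y$, join $z$ to $z'$ directly. When $\e$ and the end pieces are small, the whole route has cost at most $b't$ for some $b'<b$.

Let $X$ follow this route by the moves of Lemma~\ref{lem:moves}, walking at both ends. By (G1), this has probability at least $\exp(-Cb't-O(\log^4t))$. It takes time at most $b't/(4\sqrt r)+O(\log^3t)$. We conclude because $c_*\leq\sqrt r$.
\end{proof}

We next need the exact cost of travel along one fast road. Let $\lambda_*$ be a minimiser in \eqref{eq:cstar}, and $p_*=\sqrt{\Phi(\lambda_*)}=\lambda_*/c_*$. Derivatives at $\lambda_*$ are taken from the right. Minimality gives $1\leq\Phi'(\lambda_*)\leq2\Phi(\lambda_*)/\lambda_*$, and the second inequality is an equality if $\lambda_*>r$. Set
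$$c_1=\frac{2p_*}{\Phi'(\lambda_*)}\geq c_*,\qquad \omega=\frac1{c_*}-\frac1{c_1}\geq0 .$$
Either $\omega=0$ or $\lambda_*=r$. In both cases,
\begin{equation}\label{eq:omega}
\lambda_*/c_1-p_*=-r\omega .
\end{equation}

Consider an oriented road of speed $w$. Let $\xi$ be the abscissa along it, measured from the foot in units of $w$. A \emph{cycle} starts on the road. It consists of a ride, followed by an excursion that ends when $X$ boards this road again. Let $wY$ be the displacement during the ride. Let $\Theta$ be the duration of the cycle, and $F$ the time it spends in the field. Give the cycle the weight
$$\mathsf w=\exp(rF+p_*Y-\lambda_*\Theta).$$
Let $\mathcal A_H$ be the event that the ride and the excursion each last at most $H$, that $|Y|\leq H$, and that the excursion stays within distance $H$ of its starting point. Set
$$\big(m_0(\xi),m_1(\xi),m_2(\xi)\big)=E_\xi\big[(1,Y,\Theta)\,\mathsf w;\ \mathcal A_H\big],\qquad \bar Y=\frac{2p_*}{\mu k(\lambda_*)},\quad\bar\Theta=\frac{\Phi'(\lambda_*)}{\mu k(\lambda_*)} .$$
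Note that $\bar Y/\bar\Theta=c_1$. Given $\eta>0$, call the cell $[j,j+1)$ \emph{good} if, throughout the cell and for both orientations,
$$|m_0-1|\leq\eta,\qquad|m_1/m_0-\bar Y|\leq\eta,\qquad|m_2/m_0-\bar\Theta|\leq\eta .$$

\begin{Lemma}\label{lem:cells}
For each rational $\eta>0$, there is $H\geq2$ with the following property. For each integer $M$, the number of bad cells with $|j|\leq Mt$, on the roads of $\NN^t$ that meet $B_{ML}$ and have $u\leq M$, is $o(t)$ in probability.
\end{Lemma}

\begin{proof}
By Mecke's formula and stationarity, it suffices to add one road to $\NN$, and to show that $[0,1)$ is good with probability tending to $1$ as $w\to\infty$.

The ride does not depend on $\NN$. So each $m_i(\xi)$ is a sum of at most two terms of the form
$$\int \zeta(y)\,G\big(w(\xi+y)\big)dy .$$
Here $\zeta\in L^1(\RR)$ comes from the ride and is deterministic. The function $G$ comes from the excursion, and is bounded, stationary and ergodic. Neither depends on $w$. By the ergodic theorem, almost surely $G(w\,\cdot)\to\EE G$ weakly-$*$ in $L^\infty$. The translates of $\zeta$ by $\xi\in[0,1]$ form a compact subset of $L^1$. Hence each $m_i$ converges to a constant, uniformly on $[0,1]$.

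We compute the limits of these constants as $H\to\infty$. Given that the ride lasts $s$, the variable $Y$ is centred Gaussian with variance $2s$. After weighting, $s$ has density
$$\mu e^{-(\mu+\lambda_*-p_*^2)s}=\mu e^{-\mu k(\lambda_*)s},$$
and the conditional mean of $Y$ is $2p_*s$. The weighted ride thus has mass $1/k(\lambda_*)$ and mean duration $1/(\mu k(\lambda_*))$. The weighted excursion, averaged over $\NN$, has mass $k(\lambda_*)$ and mean duration $-k'(\lambda_*)/k(\lambda_*)<\infty$. The three limits are therefore $1$, $\bar Y$ and $\bar\Theta$. It remains to take $H$ large.
\end{proof}

\begin{Lemma}\label{lem:road}
Let $x\neq y$ lie on a road $(\ell,\bar w)$ of $\Pi$. Let $b=|x-y|/\bar w$ and $\delta>0$. For large $t$, and every field point $z$ within distance $1$ of $Lx$, there are a stopping time $\sigma$ and an event $\mathcal G$, determined by the path up to $\sigma$, such that
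$$E_z\big[e^{rF(\sigma)};\ \mathcal G\big]\geq e^{-(r\omega b+\delta)t},$$
and such that on $\mathcal G$:
\begin{enumerate}
\item[(i)] $\sigma\leq(b/c_1+\delta)t$, and $X_\sigma$ is a field point within distance $1$ of $Ly$;
\item[(ii)] whenever $s<\sigma$ and $X_s$ is in the field, $X_s/L$ is within distance $\delta$ of the point $x+\min\big(1,\frac{c_1s}{bt}\big)(y-x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The road $L\ell$ has speed $w\sim\bar wL/t$. Orient it from $x$ to $y$, so that the abscissae of $Lx$ and $Ly$ differ by $(b+o(1))t$. Take a small rational $\eta$, and $H$ from Lemma~\ref{lem:cells}. Below, $C$ does not depend on $\eta$ or $H$.

First let $X$ board the road. By Lemma~\ref{lem:moves} and (G1), this has probability at least $t^{-C}$. Then let it make $n=\lfloor bt/\bar Y\rfloor$ \emph{steps}. From a good cell, a step is a cycle in $\mathcal A_H$. From a bad cell, a step consists in staying on the road for a time $\Theta=1$, with $Y\in[1,2]$. We give it the same weight $\mathsf w$, with $F=0$. Its weighted mass is a positive constant.

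Let $\tilde P$ be the law under which each step follows its weighted distribution, normalised to have mass $1$. Let $\xi_i$ and $\sigma_i$ be the abscissa and the elapsed time after $i$ steps. An increment of $\xi_i$ differs from $Y$ by at most $H/w=o(1)$. The increments are thus bounded by $H+1$, and their conditional means are at least $\min(1,\bar Y/2)$.

By Azuma's inequality, the conditional probability that $\xi_{i+j}\leq\xi_i+1$ decays exponentially in $j$. So the expected number of visits to any cell is bounded independently of $t$. All visited cells have index $O(t)$. By Lemma~\ref{lem:cells}, the expected number of steps from bad cells is $o(t)$.

Apply Doob's inequality to the martingale parts of $\xi_i$ and $\sigma_i$. With $\tilde P$-probability at least $1/2$, there are $o(t)$ steps from bad cells and
\begin{equation}\label{eq:lln}
|\xi_i-\xi_0-i\bar Y|+|\sigma_i-i\bar\Theta|\leq C\eta t\qquad\text{for all }i\leq n .
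\end{equation}
On this event, the product of the normalising masses is at least $(1-\eta)^ne^{-o(t)}\geq e^{-C\eta t}$. We undo the change of measure and use \eqref{eq:omega}. The expectation of $e^{rF(\sigma_n)}$ on this event is then at least
$$\tfrac12\exp\big(\lambda_*n\bar\Theta-p_*n\bar Y-C\eta t\big)\geq\exp\big(-r\omega bt-C\eta t\big).$$

After these steps, $X$ is on the road within distance $C\eta tw$ of $Ly$. Finish with the ride of Lemma~\ref{lem:moves}(c). It takes time at most $C\eta t$ and has probability at least $e^{-C\eta t}$. Excursions stay within distance $H$ of their starting points, so (i) and (ii) follow from \eqref{eq:lln} when $\eta$ is small.
\end{proof}

\begin{Prop}\label{pro:lower}
Let $\TT(x)<c_*$ and $\delta>0$. There is $\e>0$ such that, for large $t$,
$$\II\big((\TT(x)/c_*+\delta)t,\ y\big)\geq e^{-\delta t}\qquad\text{for all }y\in B_{\e L}(Lx).$$
\end{Prop}

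\begin{proof}
It suffices to obtain the lower bound $e^{-C\delta t}$ for small $\delta$, with $C$ independent of $\delta$. We use \eqref{eq:forw}, and restrict the expectation to paths made of four stages. By the strong Markov property, the contributions of the stages multiply. If $x=0$, only the last stage is needed, with $b=c_*\delta$ in Lemma~\ref{lem:sprint}. Otherwise let $b=\TT(x)>2\delta$, and let $\gamma$ be a geodesic from $0$ to $x$, so that $\TT(\gamma(s))=s$.

\smallskip
\emph{Stage 1: getting ahead of the front.} By Lemma~\ref{lem:sprint}, $X$ goes from the support of $I_0$ to within distance $1$ of $L\gamma(\delta)$ before time $\delta t/(2c_*)$, with probability at least $e^{-C\delta t}$. Since $U\geq-\alpha$, this stage contributes at least $e^{-C\delta t}$.

\smallskip
\emph{Stage 2: following the geodesic.} By Theorem~\ref{thm:known}(ii), there are $\delta=b_0<\dots<b_N=b-\delta$ such that each $\gamma|_{[b_i,b_{i+1}]}$ is a road segment covered at full speed. Apply Lemma~\ref{lem:road} to each segment, with a tolerance $\delta'$ much smaller than $\delta/N$. Suppose that $X$ is in the field at time $s$, a time $\tilde s$ after the start of the $i$-th segment. Then
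$$s\leq\frac{\delta t}{2c_*}+\frac{(b_i-\delta)t}{c_1}+\tilde s+N\delta't,\qquad \TT(X_s/L)\geq b_i+c_1\frac{\tilde s}t-\frac\delta8 .$$
The second inequality holds for small $\delta'$, by the continuity of $\TT$. As $c_1\geq c_*$, we get $s\leq t$ and
\begin{equation}\label{eq:safe}
\TT(X_s/L)\geq c_*s/t+\delta/4
\end{equation}
for small $\delta'$. By Proposition~\ref{pro:upper}, $U(s,X_s)\geq r-\delta$ at all these times. This stage therefore contributes at least $\exp(-r\omega(b-2\delta)t-C\delta t)$.

\smallskip
\emph{Stage 3: waiting in a hole.} Choose $\rho\geq4$ such that the principal Dirichlet eigenvalue of $-d\Delta$ in $B_\rho$ is at most $\delta$. By (G2), there is a hole of radius $\rho$ at distance $o(L)$ from $L\gamma(b-\delta)$. By Lemma~\ref{lem:sprint}, $X$ comes within distance $1$ of its centre in time at most $\delta't$, with probability at least $e^{-C\delta't}$. Let it stay in the hole for a time $\omega(b-2\delta)t$. This stay ends before time
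$$\big(b-\tfrac32\delta\big)t/c_*+(N+1)\delta't .$$
In the hole, $\TT(X_s/L)=b-\delta+o(1)$. So \eqref{eq:safe} still holds, and $U\geq r-\delta$ during the stay. This stage contributes at least $\exp(r\omega(b-2\delta)t-C\delta t)$, which makes up for the loss in Stage 2.

\smallskip
\emph{Stage 4: arrival.} By Lemma~\ref{lem:sprint}, there is $\e>0$ such that $X$ comes within distance $1$ of any given $y\in B_{\e L}(Lx)$ in a further time $\delta t/(2c_*)$, with probability at least $e^{-C\delta t}$. It then stays in the field and in $B_3(y)$ for one unit of time, with probability at least $t^{-C}$. This stage contributes at least $e^{-C\delta t}$.

\smallskip
The total duration is less than $(b/c_*+\delta)t$, and the product of the contributions is at least $e^{-C\delta t}$.
\end{proof}

\subsection{The limit shape and the number of infected}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
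Let $s\in(0,1]$. For every small $\delta$, \eqref{eq:ahead} shows that $\Omega(st)\subset L\BB(c_*s+\delta)$ for large $t$. The compact sets $\BB(c_*s+\delta)$ decrease to $\BB(c_*s)$ as $\delta\to0$.

Conversely, let $\TT(x)<c_*s$. By (G2), there are holes $B_{\rho_0}(y_t)$ with $y_t/L\to x$. By Proposition~\ref{pro:lower} and Lemma~\ref{lem:hole}, they meet $\Omega((\TT(x)/c_*+C\delta)t)$ for large $t$. For small $\delta$, they thus meet $\Omega(st)$. Such points $x$ are dense in $\BB(c_*s)$, because $\TT$ is geodesic.

This proves Hausdorff convergence, almost surely along the subsequence of Section~\ref{sec:coupling}. Convergence in probability follows for each $s$, and hence joint convergence in law.

Finally, choose $\rho>0$ such that $B_\rho\subset\BB(c_*/2)$ with positive probability. This event is increasing in $\Pi$. So is the event that a road of speed at least $n$ meets $B_\rho$. By the Harris inequality \cite[Theorem 20.4]{LP}, both occur with positive probability, and then $\BB(c_*)$ has diameter at least $nc_*/2$. The diameter is therefore finite but unbounded, and the limit is not deterministic.
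\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
As in \cite{BRR}, we integrate in time. The function $v(s)=\int_0^sZ$ satisfies $S=S_0e^{-\beta v}$ in the field, and
$$\partial_sv=\LL v+\big(f(v)+I_0\big)\one_{\rm field},\qquad v(0)=0 .$$
Hence the process
\begin{equation}\label{eq:mart}
v(t-s,X_s)+\int_0^s\big[(f(v)+I_0)\one_{\rm field}\big](t-s',X_{s'})\,ds',\qquad0\leq s\leq t,
\end{equation}
is a bounded martingale.

\smallskip
\emph{Outside the ball.} We have $S_0-S\leq\beta S_0v$. By Proposition~\ref{pro:upper}, the integral of $S_0-S(t,\cdot)$ outside $L\BB(c_*+\delta)$ tends to $0$. By scaling and isotropy, the event $\TT(x)=c_*$ has probability $0$ for all but countably many values of $|x|$. So the area of $\BB(c_*+\delta)\setminus\BB(c_*-\delta)$ tends to $0$ with $\delta$, almost surely. It remains to show that $v(t,L\,\cdot)\to v_*$ in $L^1(\BB(c_*-\delta))$, in probability.

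\smallskip
\emph{Upper bound.} Stop \eqref{eq:mart} when $v(t-s,X_s)\leq v_*$, which happens by time $t$. Before that, $f(v)\leq0$. Thus $v(t)\leq v_*+\int_0^te^{s\LL}I_0\,ds$, and
$$\int_{\RR^2}\big(v(t,x)-v_*\big)_+dx\leq t\int_{\RR^2}I_0=o(L^2).$$

\smallskip
\emph{Lower bound in the holes.} Fix $\e\in(0,v_*)$. The function $f$ is concave, with $f'(0)=r>0$. We use two classical facts on the Fisher--KPP equation in a large disc with Dirichlet condition. Positive solutions converge to the unique positive steady state. This state tends to $v_*$ locally uniformly as the radius grows. Choose a radius $\rho\geq4$ for which it exceeds $v_*-\e/2$ on $B_1$, and for which the principal eigenvalue of $-d\Delta$ is at most $r/4$. Let $\chi$ be the eigenfunction, with maximum $1$.

Let $\delta'>0$ be small. By Proposition~\ref{pro:lower} and compactness, for large $t$, every hole $B_\rho(y)$ with $y\in L\BB(c_*-\delta/2)$ satisfies
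$$\int_{B_3(y)}v(s_1,\cdot)\geq e^{-\delta't},\qquad s_1=\Big(1-\frac\delta{2c_*}+\delta'\Big)t .$$
In the hole, $v$ is a supersolution of the Dirichlet problem. One unit of time later, $v\geq ce^{-\delta't}\chi$. A multiple of $e^{rs/2}\chi$ is a subsolution as long as it is small, so $v\geq c\chi$ after a further time $C\delta't$. After a further bounded time, $v\geq v_*-\e$ on $B_1(y)$. If $\delta'$ is small, this holds at all times $s\geq(1-\delta/(4c_*))t$.

\smallskip
\emph{Lower bound at typical points.} Let $h_n(z)$ be the $P_z$-probability that $X$ does not visit, before time $n$, any disc $B_1(y)$ such that $B_\rho(y)$ is a hole and $|y-z|\leq n$. Stop \eqref{eq:mart} when $v(t-s,X_s)\geq v_*-\e$, or at time $n$. Before that, $f(v)\geq0$. For fixed $n$, with probability tending to $1$, we thus have
$$v(t,Lx)\geq(v_*-\e)\big(1-h_n(Lx)\big)\qquad\text{for all }x\in\BB(c_*-\delta).$$
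By stationarity, $\EE\int_{B_M}h_n(Lx)dx=|B_M|\,\EE h_n(0)$ for all $M$ and $t$. So we only need to show that $h=\lim h_n$ vanishes almost everywhere in the field.

The function $h$ is the probability of never visiting these discs. Thus $h\leq e^{\LL}h$, and $h=0$ on the discs. We use the mass transport principle. Let $\one_j$, $j\in\mathbb Z^2$, be the indicator of the unit square $j+[0,1)^2$, pieces of roads included. Symmetry, stationarity and $e^{\LL}1=1$ give
$$\EE\langle\one_0,e^{\LL}h\rangle=\sum_j\EE\langle e^{\LL}\one_0,h\one_j\rangle=\sum_j\EE\langle e^{\LL}\one_{-j},h\one_0\rangle=\EE\langle\one_0,h\rangle<\infty .$$
Hence $e^{\LL}h=h$ almost everywhere, and in particular $e^{\LL}h$ vanishes at some field point. From such a point, the law of $X_1$ dominates a measure with positive density on the whole field. So $h=0$ almost everywhere in the field.
\end{proof}

\section{The influence of $R_0$ and of the other parameters}\label{sec:param}

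By scale invariance, $L_t\BB(c_*)$ has the law of
$$A^{1/(a-1)}\,(c_*t)^{a/(a-1)}\,\BB(1).$$
The exponent and the law of the shape depend only on the tail index $a$. The constants $r,d,\mu,\nu$ and the bulk of the measure $\m$ act only through $c_*$, that is, through the unit of time. The limit does not depend on $d_S$, $\theta$ or $I_0$.

The threshold $R_0=1$ is not moved by the network. If $R_0<1$, the balance of the total mass of $Z$ gives $(\alpha-\beta S_0)\iint I\leq\int I_0$. The total number of new cases $\iint\beta SI$ is then at most $\frac{R_0}{1-R_0}\int I_0$, whatever the roads. As soon as $R_0>1$, the full exponent $a/(a-1)$ appears. Bringing $R_0$ close to $1$ only reduces $c_*$, within the bounds \eqref{eq:cstar}, where $r=\alpha(R_0-1)$.

The constant $c_*$ becomes explicit for sparse networks. Replace $\m$ by $\e\m$ and let $\e\to0$. Any given disc is then free of roads with probability tending to $1$. For $\lambda>r$, $k(\lambda)$ thus tends to its value for the road $\ell_0$ alone, which is $\nu/(\nu+2\sqrt{d(\lambda-r)})$. Since $k$ is monotone and at most $1$, the convergence is locally uniform on $[r,+\infty)$. Therefore
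$$c_*\longrightarrow\min_{\lambda\geq r}\ \lambda\bigg(\lambda+\frac{2\mu\sqrt{d(\lambda-r)}}{\nu+2\sqrt{d(\lambda-r)}}\bigg)^{-1/2}.$$
This is the coefficient of $\sqrt D$ found by letting $D\to+\infty$ in the dispersion relation of \cite{BRR} for one road, with $\nu/2$ in place of $\nu$.

\section{Discussion and conclusions}\label{sec:concl}

We have studied the $SIRT$ model on an infinite random network, allowing the susceptibles to diffuse. The conclusions are the following.
\begin{enumerate}
\item A finite spreading speed requires bounded diffusivities. Rare fast roads cannot be absorbed into an effective diffusion coefficient.
\item For a tail index $a>1$, the invaded region grows like $t^{a/(a-1)}$. Every exponent larger than $1$ occurs. For $a<1$, the growth is at least exponential.
\item The medium is stationary and mixing, but for $a>1$ the shape of the epidemic does not average out. To a given relative precision, the position of the front is determined by finitely many of the fastest roads within reach, and by the constant $c_*$.
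\item With immobile susceptibles, the local attack rate is the classical one. The cumulative number of cases follows a power law whose exponent is the dimension of the travel-time metric.
\end{enumerate}

Several questions remain open. We have not determined the growth rate for $a=1$, nor the exact rate for $a<1$, nor the limit shape when the tail is lighter than any power. The final density of susceptibles for $d_S>0$ is not identified here. Finally, our roads are infinite straight lines, and this is used in Theorem~\ref{thm:regimes}(i). It would be interesting to know which relation between the length of a road and its diffusivity still produces acceleration.

\end{document}
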